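\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newcommand{\sm}{\smallsetminus}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ConG}{\mathscr{C}}
\newcommand{\vConG}{\mathscr{V}\!\mathscr{C}}
\newcommand{\Heis}{\mathscr{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{conv}{Conventions}

\begin{document}
\title{The signature of a virtual knot}
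\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K12, Secondary: 57K10, 57N70}
\keywords{Concordance, signature, slice genus, virtual knot, Heisenberg group.}

\begin{abstract}
We extend the Levine--Tristram signatures at roots of unity of prime power order to all virtual knots, and we show that they bound the topological slice genus. From this we obtain an extension of the ordinary signature to a homomorphism on the concordance group of long virtual knots which still bounds the slice genus. We also find virtual knots arbitrarily far, in the cobordism distance, from every almost classical knot.
\end{abstract}

\maketitle

\section{Introduction}
Boden and Nagel~\cite{BN17} proved that the classical concordance group $\ConG$ embeds in the concordance group $\vConG$ of long virtual knots. They drew attention to the problem of extending classical concordance invariants to virtual knots, and they asked for new invariants with which to study $\vConG/\ConG$. Their model was the work of Dye, Kaestner, and Kauffman~\cite{DKK17}, whose Rasmussen invariant is defined for every virtual knot and bounds its smooth slice genus.

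The signature has been harder to extend, because a knot in a thickened surface need not bound any surface. Signatures have been defined for knots which are null-homologous over $\ZZ$, called \emph{almost classical} \cite{CT07,BCG20,CM21}, and for knots which are null-homologous over $\ZZ/2$ \cite{ILL10,BCK22,BK23}. In general they depend on a choice of spanning surface or colouring. Boden, Chrisman, and Gaudreau~\cite{BCG20} used them to bound the slice genus of almost classical knots. For an arbitrary virtual knot they obtained slice obstructions, by erasing crossings until the knot becomes almost classical. This leaves the following question: \emph{Does the signature extend to all virtual knots in such a way that it remains additive and still bounds the slice genus?} We show that it does.

\begin{thmintro}
For every transcendental number $u$ of modulus one, there is a homomorphism $\si_u\colon \vConG\to\frac12\ZZ$ with the following properties.
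\begin{enumerate}
\item If $K$ is classical, then $\si_u(K)$ is the signature of $K$.
\item If the closure of $K$ bounds a locally flat oriented surface of genus $g$ in some thickened $3$-manifold, then $|\si_u(K)|\le 2g$.
\end{enumerate}
These homomorphisms span a group of infinite rank.
\end{thmintro}

The construction uses no spanning surface. For a knot $K\subset\Si\times I$, the group of the complement of $K$ in $\Si\times S^1$ has a canonical homomorphism to the integral Heisenberg group, which sends the meridian to a generator of the centre. This takes the place of the infinite cyclic cover. Unitary representations of the Heisenberg group give a signature function $\si_K(\om,s,u)$ in three variables, where $\om$ is a root of unity of prime power order. For classical knots it is the Levine--Tristram signature at $\om$, and for all virtual knots it satisfies the Murasugi--Tristram inequality. Its dependence on $u$ bounds the cobordism distance from $K$ to the classical knots, and its dependence on $s$ bounds the distance to the almost classical knots.

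The function $\si_K$ is additive up to an error of at most one. We can remove this error at $(\om,s)=(-1,1)$, and this gives the theorem. For other values of $\om$ we prove the genus bound, but we do not obtain a homomorphism.

Several of the tools are standard in classical concordance. Using $\rho$-invariants together with reduction modulo a prime goes back to Casson and Gordon~\cite{CG86} and Levine~\cite{Le94}, and we close up the exterior of a surface as in Powell's proof of the classical genus bound~\cite{Po17}. Our treatment of additivity follows the pattern of Gambaudo and Ghys~\cite{GG05}, with a transfer matrix modelled on the Gassner representation of string links~\cite{KLW01}.

The paper is organised as follows. In Section~\ref{sec2}, we define the signature function, and we prove the genus bound in Subsection~\ref{sec2-3}. In Section~\ref{sec3}, we turn to long virtual knots and construct $\si_u$. Subsection~\ref{sec3-3} contains the calculations and applications.

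\begin{conv}
All manifolds and knots are oriented. We write $I=[-1,1]$ and $S^1=I/\partial I$. Surfaces in $4$-manifolds are only assumed to be locally flat, so the results apply to both smooth and topological concordance.
\end{conv}

\section{Signatures and cobordism}\label{sec2}
In this section, we associate to a knot in a thickened surface a closed $3$-manifold and a family of unitary representations of its fundamental group. We then study the resulting $\rho$-invariants under cobordism.

\subsection{Cobordisms and linking numbers}
A \emph{virtual knot} is a stable equivalence class of knots $K\subset\Si\times I$, where $\Si$ is a closed connected surface~\cite{CKS02}. It is \emph{classical} if it has a representative with $\Si=S^2$, and \emph{almost classical} if it has a null-homologous representative. The following definition is essentially Turaev's~\cite{Tu08}.

\begin{definition}
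Let $K_i\subset\Si_i\times I$ be knots for $0\le i\le n$, where $n\ge1$. A \emph{cobordism} from $K_1,\dots,K_n$ to $K_0$ consists of a compact connected $3$-manifold $W$ and a compact connected properly embedded surface $F\subset W\times(-1,1)$ with
\[ \partial W=\Si_0\sqcup-\Si_1\sqcup\dots\sqcup-\Si_n,\qquad \partial F=K_0\sqcup-K_1\sqcup\dots\sqcup-K_n. \]
It is a \emph{concordance} if $F$ is an annulus. The \emph{slice genus} $g(K)$ is the least genus of a cobordism from the unknot in $S^2\times I$ to $K$.
\end{definition}

Stably equivalent knots are concordant~\cite[Lemma 2.5]{BN17}. Hence any concordance invariant of knots in thickened surfaces is an invariant of virtual knots.

To treat knots and cobordisms together, let $X$ be a compact connected manifold, and let $F\subset X\times(-1,1)$ be a compact connected properly embedded submanifold of codimension two, with meridian $\mu$. For either choice of sign, the exact sequence of a triple gives
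\[ H_1(X\times I\sm F,\,X\times\{\pm1\})\cong H_2(X\times I,\,X\times I\sm F)\cong\ZZ, \]
generated by $\mu$. So there are unique homomorphisms
\[ \ell_\pm\colon H_1(X\times I\sm F)\to\ZZ \]
such that $\ell_\pm(\mu)=1$ and $\ell_\pm$ vanishes on $X\times\{\pm1\}$. Their difference $a=\ell_+-\ell_-$ vanishes on $\mu$, and so it comes from $H^1(X)$. Up to sign, $a$ is the intersection number with the projection of $F$. By uniqueness, the homomorphisms $\ell_\pm$ of a cobordism restrict to those of its boundary knots.

For a knot $K\subset\Si\times I$, let $\lambda$ be the longitude with $\ell_+(\lambda)=0$. The intersection form of $\Si$ is alternating, so $a(\lambda)=0$ as well. We denote by $M_K$ the closed $3$-manifold obtained from $\Si\times S^1$ by surgery on $K$ with framing $\lambda$.

\subsection{The signature function}
The \emph{Heisenberg group} is
\[ \Heis=\langle t,x,y\mid t\text{ is central},\ xy=tyx\rangle. \]
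Given $(X,F)$ as above, choose a vertical circle $\{*\}\times S^1$ disjoint from $F$, and call it $y$. The group $\pi_1(X\times S^1\sm F)$ is obtained from $\pi_1(X\times I\sm F)$ by adding the generator $y$ and the relations
\begin{equation}\label{hnn}
y\gamma^-y^{-1}=\gamma^+\qquad\text{for }\gamma\in\pi_1(X),
\end{equation}
where $\gamma^\pm$ is the copy of $\gamma$ in $X\times\{\pm1\}$. Define $h\colon\pi_1(X\times S^1\sm F)\to\Heis$ by
\[ h(y)=y,\qquad h(\gamma)=t^{\ell_+(\gamma)}x^{a(\gamma)}\quad\text{for }\gamma\in\pi_1(X\times I\sm F). \]
This respects~\eqref{hnn}, since $h(\gamma^-)=(tx)^{a(\gamma)}$, $h(\gamma^+)=x^{a(\gamma)}$, and $y(tx)y^{-1}=x$. Note that $h(\mu)=t$.

Two vertical circles differ by a loop which is null-homologous in $X\times I$, and $h$ sends such a loop to a power of $t$. Replacing $y$ by $t^jy$ while fixing $t$ and $x$ is conjugation by $x^j$. Thus $h$ is independent of the vertical circle up to conjugation. For a knot we have $h(\lambda)=1$, so $h$ is defined on $\pi_1(M_K)$.

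We call a triple $(\om,s,u)$ of unit complex numbers \emph{admissible} if
\begin{itemize}
\item $\om$ has order $q>1$, where $q$ is a power of a prime $p$,
\item $u$ is transcendental, and
\item $s=1$, or $s$ is transcendental over $\QQ(u)$.
\end{itemize}
Let $e_k$, for $k\in\ZZ/q$, be the standard basis of $\CC^q$, and put
\[ Ae_k=s\om^ke_k,\qquad Be_k=ue_{k+1}. \]
Then $AB=\om BA$, so $t\mapsto\om$, $x\mapsto A$, $y\mapsto B$ defines a unitary representation of $\Heis$. We write $\al$ for its composite with $h$.

We recall what we need about the $\rho$-invariant of Atiyah, Patodi, and Singer~\cite{APS75}. It assigns a real number $\rho(M,\al)$ to a closed $3$-manifold with a $U(q)$-representation. It changes sign with the orientation, and it is additive under disjoint unions, connected sums, and direct sums of representations. If $\al$ extends over a compact $4$-manifold $V$ with $\partial V=M$, then
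\begin{equation}\label{aps}
\rho(M,\al)=\sign_\al V-q\sign V,
\end{equation}
where $\sign_\al$ is the signature of the intersection form on $H_2(V;\al)$. This also holds for topological $V$. Indeed, connected sum with a closed simply connected manifold does not change the right side, and a suitable such sum is smoothable~\cite[Section 8.6]{FQ90}. For the zero surgery on a classical knot and the character $\mu\mapsto\om$, the $\rho$-invariant is the Levine--Tristram signature at $\om$; see~\cite[Section 5]{COT04}. We fix our sign conventions accordingly.

\begin{definition}
The \emph{signature} and \emph{nullity} of $K\subset\Si\times I$ at an admissible triple are
\[ \si_K(\om,s,u)=\tfrac1q\,\rho(M_K,\al),\qquad \eta_K(\om,s,u)=\tfrac1q\dim H_1(M_K;\al). \]
When the triple is fixed, we write $\si(K)$ and $\eta(K)$.
\end{definition}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The number $q\,\si(K)$ is an integer.
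\item If $K$ is null-homologous, then $\si_K$ does not depend on $s$, and $\eta(K)\ge1$.
\item If $\Si=S^2$, then $\si_K(\om,s,u)$ is the Levine--Tristram signature of $K$ at $\om$.
\end{enumerate}
\end{lemma}
\begin{proof}
The classifying space $B\Heis$ is a torus bundle over the circle, with fibre group $\langle t,x\rangle$. We can realise $h$ by a map $M_K\to B\Heis$ for which the transverse preimage of a fibre is $\Si\times\{1\}$. The map from this surface to the fibre has degree zero, because the image of its fundamental group is cyclic. So $M_K$ vanishes in $\Omega_3(B\Heis)=H_3(B\Heis)$, and (1) follows from~\eqref{aps}.

If $K$ is null-homologous, then $a=0$, so $\al$ does not involve $A$. Moreover $\ell_+$ vanishes on both components of $\Si\times\partial I$. Hence $\al$ factors through a surjection from $\pi_1(M_K)$ to the free group on $\mu$ and $y$. The first homology of this free group with coefficients in $\al$ has dimension $q$, which proves (2).

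If $\Si=S^2$, then $M_K$ is the connected sum of $S^2\times S^1$ and the zero surgery on $K$. Every representation of the first summand extends over $D^3\times S^1$, so its $\rho$-invariant is zero. On the second summand $\al$ consists of $q$ copies of $\mu\mapsto\om$. This proves (3).
\end{proof}

\subsection{The genus bound}\label{sec2-3}
Fix an admissible triple. The next theorem is the Murasugi--Tristram inequality for virtual knots. Its right side does not involve the $3$-manifold $W$.

\begin{theorem}\label{thm:MT}
If $(W,F)$ is a cobordism from $K_1,\dots,K_n$ to $K_0$, then
\[ \Bigl|\si(K_0)-\sum_{i=1}^n\si(K_i)\Bigr|+\sum_{i=0}^n\eta(K_i)\le-\chi(F)+2\min_{0\le i\le n}\eta(K_i). \]
\end{theorem}

The case $n=1$ reads as follows.

\begin{corollary}\label{cor:genus}
If there is a cobordism of genus $g$ from $K_1$ to $K_0$, then
\[ |\si(K_0)-\si(K_1)|+|\eta(K_0)-\eta(K_1)|\le2g. \]
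In particular, $\si$ and $\eta$ are concordance invariants of virtual knots, and $|\si(K)|\le2g(K)$.
\end{corollary}

We will compare $\al$ with a simpler coefficient system. Given a space with a homomorphism from its fundamental group to $\Heis$, let $\FF_p(u)$ denote the rank one system on which $t$ and $x$ act trivially and $y$ acts by the indeterminate $u$.

\begin{lemma}\label{lem:modp}
Let $(Z,Z')$ be a finite CW pair with a homomorphism $\pi_1(Z)\to\Heis$. Then for every $k$,
\[ \dim H_k(Z,Z';\al)\le q\dim H_k(Z,Z';\FF_p(u)). \]
\end{lemma}
\begin{proof}
The twisted chain complex is defined over $\ZZ[\om][s^{\pm1},u^{\pm1}]\subset\CC$. By admissibility, there is a homomorphism from this ring to $\FF_p(u)$ which sends $\om$ and $s$ to $1$ and $u$ to $u$. It cannot increase the rank of a boundary matrix, so it cannot decrease the dimension of homology. It sends $A$ to the identity, and $B$ to $u$ times a permutation matrix of order $q$. Such a matrix is unipotent in characteristic $p$. So the reduced system has a filtration with $q$ quotients, each equal to $\FF_p(u)$, and the inequality follows from the long exact sequences.
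\end{proof}

For $(X,F)$ as before, $X\times S^1$ is acyclic over $\FF_p(u)$, and this system is trivial on $F$. Therefore
\begin{equation}\label{thom}
H_k(X\times S^1\sm F;\FF_p(u))\cong H_{k+1}(X\times S^1,X\times S^1\sm F;\FF_p(u))\cong H_{k-1}(F;\FF_p(u)).
\end{equation}
In particular, the first homology is generated by the meridian. Applied to a knot, this and Lemma~\ref{lem:modp} give
\begin{equation}\label{eta}
0\le\eta(K)\le1.
\end{equation}

\begin{lemma}\label{lem:V}
Let $(W,F)$ be a cobordism, and let $E$ be the exterior of $F$ in $W\times S^1$. There is a compact connected $4$-manifold $V\supset E$, over which $h$ extends, with
\[ \partial V=M_{K_0}\sqcup-M_{K_1}\sqcup\dots\sqcup-M_{K_n} \]
and with the following properties.
\begin{enumerate}
\item $\chi(V)=-\chi(F)$ and $\sign V=0$.
\item $\sign_\al V=\sign_\al E$.
\item The map $H_1(M_{K_i};\al)\to H_1(V;\al)$ is surjective for each $i$.
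\end{enumerate}
\end{lemma}
\begin{proof}
The surface $F$ has a normal bundle~\cite[Section 9.3]{FQ90}. Trivialise it so that $\ell_+$ vanishes on the push-off of $F$. On each $K_i$ this gives the framing $\lambda$. Let $\widehat F$ be $F$ with its boundary capped off by disks. The class $a$ vanishes on each boundary circle, so it defines a class in $H^1(\widehat F)$. Every such class is dual to a multiple of a simple closed curve. We can therefore choose a handlebody $H$ with $\partial H=\widehat F$ over which $a$ extends. Set
\[ V=E\cup_{F\times S^1}(H\times S^1). \]
This has the stated boundary. The homomorphism $h$ sends the circle factor of $F\times S^1$ to $t$, and a loop $\gamma$ in $F$ to $x^{a(\gamma)}$, so it extends over $V$. On each boundary component it is the homomorphism defined for $K_i$, up to conjugation.

We have $\chi(V)=\chi(E)=-\chi(F)$. To compute the signature, attach $2$-handles to $W\times S^1$ along the knots $K_i$ with framing $\lambda$. The result contains $\widehat F\times D^2$, and replacing this by $H\times S^1$ gives $V$. The manifolds $W\times S^1$, $\widehat F\times D^2$, and $H\times S^1$ have orientation-reversing diffeomorphisms, so their signatures vanish. The trace of the surgery on $K_i\subset\Si_i\times S^1$ has zero intersection form, because either $K_i$ has infinite order in homology, or it is null-homologous and $\lambda$ is the Seifert framing. Novikov additivity now gives (1).

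Since $\om\ne1$, both $F\times S^1$ and $H\times S^1$ are acyclic with coefficients in $\al$. This gives (2).

The map $\pi_1(E)\to\pi_1(V)$ is surjective. By~\eqref{thom}, the group $H_1(V;\FF_p(u))$ is thus generated by a meridian, which we can take in $M_{K_i}$. Also $H_0(M_{K_i};\FF_p(u))=0$. Hence $H_1(V,M_{K_i};\FF_p(u))=0$, and (3) follows from Lemma~\ref{lem:modp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MT}]
Let $V$ be as in Lemma~\ref{lem:V}. We take all homology with coefficients in $\al$, and write $b_k$ for its dimension. The meridian acts by $\om\ne1$, so $H_0(V)=H_0(\partial V)=0$. By Lemma~\ref{lem:V}(3), we have $H_1(V,\partial V)=0$, and duality gives $H_3(V)=0$. Thus
\[ b_2(V)=q\chi(V)+b_1(V). \]
The radical of the intersection form is the image of the last map in the exact sequence
\[ 0\to H_3(V,\partial V)\to H_2(\partial V)\to H_2(V). \]
By duality it has dimension $b_1(\partial V)-b_1(V)$. It follows that
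\[ |\sign_\al V|\le q\chi(V)+2b_1(V)-b_1(\partial V). \]
Here $b_1(\partial V)=q\sum_i\eta(K_i)$, and $b_1(V)\le q\,\eta(K_i)$ for every $i$ by Lemma~\ref{lem:V}(3). Lemma~\ref{lem:V}(1) and~\eqref{aps} complete the proof.
\end{proof}

\section{The signature homomorphism}\label{sec3}
In this section, we study the signature under connected sum. At $(\om,s)=(-1,1)$, its failure to be additive is governed by a commuting family of unipotent matrices, and this allows us to correct it.

\subsection{Long virtual knots}
Let $S$ be a square with handles added in its interior. We represent a long virtual knot by an arc $K\subset S\times I$, running from the midpoint of the left side of $S\times\{0\}$ to the midpoint of the right side. A diagram gives such a representative, with one handle for each virtual crossing. The connected sum $K\#K'$ is formed by gluing the right side of $S$ to the left side of $S'$. It induces the group operation on $\vConG$, which is not commutative~\cite{Ch22}. We write $K^n$ for the sum of $n$ copies of $K$.

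The \emph{closure} $\overline K\subset\Si\times I$ is formed by attaching to $\partial S$ a plain square $S_0$ containing a straight arc. Concordant long knots have concordant closures, and $K\#K'$ and $K'\#K$ have the same closure. We put $\si(K)=\si(\overline K)$ and $\eta(K)=\eta(\overline K)$, and we define the \emph{defect}
\[ \delta(K,K')=\si(K\#K')-\si(K)-\si(K'). \]

Glue the product cobordisms on $\overline K$ and $\overline{K'}$ along the copies of $S_0$ in their upper ends, using the reflection which exchanges left and right. The result is a cobordism from $\overline K,\overline{K'}$ to $\overline{K\#K'}$ whose surface is a pair of pants. We call it the \emph{sum cobordism}. It shows that
\begin{equation}\label{subadd}
g(\overline{K\#K'})\le g(\overline K)+g(\overline{K'}).
\end{equation}

\begin{lemma}\label{lem:defect}
At every admissible triple, $|\delta(K,K')|\le1$. If $\eta(K')=1$, then $\delta(K,K')=0$. This is the case whenever $\overline{K'}$ is almost classical.
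\end{lemma}
\begin{proof}
Let $m$ be the least of the nullities of $K$, $K'$, and $K\#K'$. Theorem~\ref{thm:MT}, applied to the sum cobordism, gives
\[ |\delta(K,K')|\le1+2m-\eta(K)-\eta(K\#K')-\eta(K')\le1-\eta(K'). \]
The last statement follows from Lemma~\ref{lem:basic}(2) and~\eqref{eta}.
\end{proof}

\subsection{Additivity}
From now until Subsection~\ref{sec3-3}, the triple is $(-1,1,u)$. The following is the precise form of our main result.

\begin{theorem}\label{thm:main}
The formula
\[ \si_u(K)=\si(K\#K)-\si(K) \]
defines a homomorphism $\si_u\colon\vConG\to\frac12\ZZ$ with $|\si_u(K)|\le2g(\overline K)$. If $\eta(K)=1$, then $\si_u(K)=\si(K)$. In particular, $\si_u$ restricts to the classical signature on $\ConG$.
\end{theorem}

To prepare for the proof, let $E_K$ be the exterior of the arc $K$ in $S\times S^1$. On $\pi_1(S\times I\sm K)$ and on $y$, the representation is
\[ \al(\gamma)=\begin{pmatrix}(-1)^{\ell_+(\gamma)}&0\\0&(-1)^{\ell_-(\gamma)}\end{pmatrix},\qquad \al(y)=B=\begin{pmatrix}0&u\\u&0\end{pmatrix}. \]
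We place the base point and the circle $y$ over the front side of the square. Let $\mu_l$ and $\mu_r$ be the meridians lying over the left and right sides, joined to the base point along the front side.

A class in $H^1(E_K;\al)$ is represented by a cocycle $f\colon\pi_1(E_K)\to\CC^2$, that is, a map with $f(\gamma\gamma')=f(\gamma)+\al(\gamma)f(\gamma')$. Since $B-1$ is invertible, each class has a unique representative with $f(y)=0$. We call this representative \emph{normalised}.

\begin{lemma}\label{lem:transfer}
The map $f\mapsto f(\mu_l)$ is an isomorphism from the space of normalised cocycles to $\CC^2$. Define the \emph{transfer matrix} $T_K$ by $f(\mu_r)=T_Kf(\mu_l)$. Then $T_{K\#K'}=T_{K'}T_K$, and
\[ (T_K-1)(T_{K'}-1)=0 \]
for all long knots $K$ and $K'$.
\end{lemma}
\begin{proof}
Let $P\subset\partial E_K$ be the part lying over the left side of the square. It is a punctured annulus, and $\pi_1(P)$ is free on $\mu_l$ and $y$. The arc $K$ deformation retracts to its left endpoint. So~\eqref{thom}, which is natural, shows that $H_*(E_K,P;\FF_2(u))=0$. By Lemma~\ref{lem:modp}, restriction gives an isomorphism $H^1(E_K;\al)\cong H^1(P;\al)$. This is the first claim. Restricting a normalised cocycle on $E_{K\#K'}$ to its two halves proves the second.

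Put $v=(1+B)e_0=e_0+ue_1$. We will show, for every $K$, that $T_K-1$ has image in $\CC v$ and annihilates $v$. This implies the last claim.

Let $z$ be the boundary loop of $S$. The loop $z^+$ passes above both endpoints of $K$, and $z^-$ passes below them. For a suitable orientation of $z$, we therefore have $z^+=\mu_rz^-\mu_l^{-1}$. Also $\al(z^\pm)=1$, since $z$ is a product of commutators. Let $f$ be a normalised cocycle. Meridians act by $-1$, so
\[ f(z^+)=f(\mu_r)-f(z^-)-f(\mu_l). \]
By~\eqref{hnn}, $f(z^+)=Bf(z^-)$. Hence
\begin{equation}\label{zrel}
f(\mu_r)-f(\mu_l)=(1+B)f(z^-).
\end{equation}
On $\pi_1(S\times\{-1\})$ we have $\ell_-=0$, so the $e_1$-coordinate of $f$ is a homomorphism there, and it vanishes on $z^-$. Thus $f(z^-)\in\CC e_0$, and~\eqref{zrel} shows that $T_K-1$ has image in $\CC v$.

Next put $f(y)=0$, and $f(\gamma)=(\al(\gamma)-1)v$ for $\gamma\in\pi_1(S\times I\sm K)$. This respects~\eqref{hnn}, because
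\[ f(\gamma^+)-Bf(\gamma^-)=(\al(\gamma^+)-1)(1-B)v=(1-u^2)(\al(\gamma^+)-1)e_0=0. \]
So $f$ is a normalised cocycle. It has $f(\mu_l)=f(\mu_r)=-2v$, and therefore $T_Kv=v$.
\end{proof}

In particular, transfer matrices commute with one another.

We will use Wall's non-additivity theorem~\cite{Wa69}, which holds equally with unitary coefficients; see~\cite{CNT20}. Suppose a $4$-manifold is the union of $Z_1$ and $Z_2$ along a $3$-manifold $Y$ contained in their boundaries. The images of $H^1(Y)$, $H^1(\partial Z_1\sm\operatorname{int}Y)$, and $H^1(\partial Z_2\sm\operatorname{int}Y)$ are Lagrangian subspaces of $H^1(\partial Y)$. The theorem says that the signature of the union differs from $\sign Z_1+\sign Z_2$ by their Maslov index. This index is the signature of a form whose nullity is the sum of the dimensions of the three pairwise intersections~\cite{CLM94}. It is therefore constant along a path of Lagrangian triples on which these dimensions are constant.

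\begin{lemma}\label{lem:wall}
The defect $\delta(K,K')$ depends only on $T_K$ and $T_{K'}$. Moreover, $\delta(K,K^n)$ is independent of $n\ge1$.
\end{lemma}
\begin{proof}
Let $E$ be the exterior of the sum cobordism. By Lemma~\ref{lem:V} and~\eqref{aps}, we have $2\delta(K,K')=\sign_\al E$. Let $E_0$ be the exterior of the straight arc in $S_0\times S^1$. By construction,
\[ E=\bigl((E_K\cup E_0)\times[0,1]\bigr)\cup_{E_0\times\{1\}}\bigl((E_{K'}\cup E_0)\times[0,1]\bigr). \]
Both products have twisted signature zero, so $\sign_\al E$ is a Maslov index.

The surface $\partial E_0$ is the union of a twice punctured torus and a tube around the arc. The tube is acyclic, since its core is a meridian. The group of the punctured torus is free on $y$, $z^-$, and $\mu_l$. As $1+B$ is invertible, \eqref{zrel} shows that $f\mapsto(f(\mu_l),f(\mu_r))$ identifies $H^1(\partial E_0;\al)$ with $\CC^2\oplus\CC^2$.

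In the boundary of the first product, the complement of $E_0\times\{1\}$ consists of $E_K\times\{1\}$ and a remainder attached along an acyclic tube. So its Lagrangian is the image of $H^1(E_K;\al)$. The same holds for $K'$, except that the gluing exchanges left and right. The three Lagrangians are thus
\[ \{(w,w)\},\qquad\{(w,T_Kw)\},\qquad\{(T_{K'}w,w)\}, \]
where $w$ ranges over $\CC^2$. This proves the first claim.

Write $T_K=1+N$. By Lemma~\ref{lem:transfer}, $N^2=0$ and $T_{K^n}=1+nN$. For real $r\ge1$, consider the subspace $L_r=\{((1+rN)w,w)\}$. It is Lagrangian for every positive integer $r$. The condition is polynomial in $r$, so it is Lagrangian for all $r$. Each of the pairwise intersections of $L_r$, the diagonal, and the graph of $T_K$ is isomorphic to $\ker N$. So their Maslov index does not depend on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:genus} and Lemma~\ref{lem:basic}(1), $\si_u$ is a well-defined map from $\vConG$ to $\frac12\ZZ$. By Lemma~\ref{lem:wall}, we have $\si(K^{n+1})-\si(K^n)=\si_u(K)$ for every $n\ge1$. Hence
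\begin{equation}\label{limit}
\si_u(K)=\lim_{n\to\infty}\si(K^n)/n.
\end{equation}
Corollary~\ref{cor:genus} and~\eqref{subadd} give $|\si(K^n)|\le2n\,g(\overline K)$, and the genus bound follows.

Call two long knots \emph{similar} if they have the same transfer matrix and the same value of $\si$. By Lemmas~\ref{lem:transfer} and~\ref{lem:wall}, similarity is preserved by connected sum with a fixed long knot on either side. The knots $K\#K'$ and $K'\#K$ are similar, because transfer matrices commute and the closures agree. Interchanging adjacent summands repeatedly, we find that $(K\#K')^n$ is similar to $K^n\#(K')^n$. By Lemma~\ref{lem:defect},
\[ \bigl|\si((K\#K')^n)-\si(K^n)-\si((K')^n)\bigr|\le1. \]
Dividing by $n$ and using~\eqref{limit}, we see that $\si_u$ is a homomorphism. The remaining statements follow from Lemmas~\ref{lem:defect} and~\ref{lem:basic}(3).
\end{proof}

\subsection{Calculations and applications}\label{sec3-3}
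We first express $\si_u$ in terms of Seifert matrices when these exist. For disjoint knots $c,d\subset\Si\times I$, let $\lk_\pm(c,d)$ be the value on $d$ of the homomorphism $\ell_\pm$ belonging to $c$. Given a connected Seifert surface $F\subset\Si\times I$, let $\Theta_\pm$ be the matrix of the form $(c,d)\mapsto\lk_\pm(c',d)$ on $H_1(F)$, where $c'$ is the positive push-off of $c$. Up to transposition, these are the two Seifert matrices used in~\cite{BCG20}. For a unit complex number $\zeta\ne1$, put
\[ L(\zeta)=\frac{\Theta_--\zeta\,\Theta_+}{1-\zeta},\qquad Q(\zeta)=L(\zeta)+L(\zeta)^*. \]

\begin{lemma}\label{lem:seifert}
If $\overline K$ bounds $F$, then $\si_u(K)=\frac12\bigl(\sign Q(u)+\sign Q(-u)\bigr)$.
\end{lemma}
\begin{proof}
Since $\eta(K)=1$, we have $\si_u(K)=\si(K)$. As $a=0$, the representation $\al$ is the sum of the two characters given by $\mu\mapsto-1$ and $y\mapsto\zeta$, for $\zeta=\pm u$. With coefficients $y\mapsto\zeta$, the manifold $Y=\Si\times S^1$ is acyclic. Its $\rho$-invariant vanishes, since a reflection of $\Si$ preserves the character.

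Push $F$ into $Y\times[0,1]$, and close up its exterior with $H\times S^1$ as in Lemma~\ref{lem:V}. This gives a cobordism from $Y$ to $M_{\overline K}$, whose ordinary signature is zero by the argument given there. Its twisted intersection form is found by the usual calculation for a pushed-in Seifert surface~\cite[Section 5]{COT04}, with the acyclic manifold $Y\times[0,1]$ in place of the $4$-ball. Namely, the exterior is homotopy equivalent to the union of $Y\times[0,1]$ and $F\times S^1$ along $F$, so its twisted second homology is $H_1(F;\CC)$. The form is $(1-\om)L+(1-\overline\om)L^*$, where $\om=-1$ and $L$ is the Seifert matrix formed with twisted linking numbers in $Y$.

To find $L$, note that a curve $c$ bounds the twisted chain $(c\times S^1)/(1-\zeta)$. The part of this annulus above $c$ meets a second curve $d$ algebraically $\lk_-(c,d)$ times. The part below $c$ meets it $-\lk_+(c,d)$ times, with weight $\zeta$. Thus $L=L(\zeta)$. The opposite convention for the holonomy replaces $Q(\zeta)$ by its complex conjugate, which has the same signature. The lemma now follows from~\eqref{aps}.
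\end{proof}

\begin{example}\label{ex:Km}
Remove a disk from $T^2\times\{0\}\subset T^2\times I$, and view the rest as a disk with two bands. For $m\ge1$, insert full twists so that the bands have framings $1$ and $m$. Let $K_m$ be a long knot whose closure is the boundary of this surface. The symmetric part of $\Theta_++\Theta_-$ is $\diag(2,2m)$, and $\Theta_+-\Theta_-$ is the intersection form of the torus, up to sign. Define the real number $\nu$ by $i\nu=(1+u)/(1-u)$. Then
\[ Q(u)=\begin{pmatrix}2&\pm i\nu\\\mp i\nu&2m\end{pmatrix}, \]
and passing from $u$ to $-u$ replaces $\nu$ by $-1/\nu$. For $\nu>1$, Lemma~\ref{lem:seifert} gives
\[ \si_u(K_m)=\begin{cases}2&\text{if }\nu^2<4m,\\1&\text{if }\nu^2>4m.\end{cases} \]
\end{example}

The next corollary completes the proof of the theorem in the introduction.

\begin{corollary}
The homomorphisms $\si_u$ span a group of infinite rank. If a knot representing a finite product $\prod_m[K_m]^{n_m}\in\vConG$ has a cobordism of genus $g$ from its closure to a classical knot, then $|n_m|\le4g$ for every $m$.
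\end{corollary}
\begin{proof}
For $j\ge1$, choose a transcendental $u_j$ with $\nu>1$ and $4j-4<\nu^2<4j$. By Example~\ref{ex:Km}, the homomorphism $\si_{u_j}-\si_{u_{j+1}}$ takes the value $1$ on $K_j$ and $0$ on all other $K_m$. This proves the first claim. For the second, the product has a representative with almost classical closure, so $\si_u=\si$ on it. By Corollary~\ref{cor:genus}, both $\si_{u_m}$ and $\si_{u_{m+1}}$ are within $2g$ of the signature of the classical knot, and their difference is $n_m$.
\end{proof}

The variable $s$ detects something that cannot occur for almost classical knots.

\begin{corollary}\label{cor:far}
There is a long virtual knot $J$ such that, for every $n\geq 1$, any cobordism from $\overline{J^n}$ to an almost classical knot has genus at least $n/4$.
\end{corollary}
\begin{proof}
Take two simple closed curves on $T^2$ which meet once, and a copy of the Borromean rings in a small ball in $T^2\times I$. Band the third ring to the first curve, and call the result $U$. Band the other two rings to each other by a band following the second curve, and call the result $c$. All bands leave the ball radially from the outer arcs of the standard diagram.

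Any two of the rings form an unlink. Hence $U$ is isotopic to the first curve, and so represents the trivial virtual knot, while $c$ bounds a disk in $T^2\times I$. Surgery on $c$ with coefficient $+1$ therefore turns $U$ into a new knot in $T^2\times I$. Let $J$ be a long knot with this closure.

The first Borromean ring is a commutator of meridians of the other two. So two self-crossing changes turn $c$ into an unknot split from $U$. They have opposite signs. Their double point loops run once along the band of $c$, so they have $a=\pm1$, and they differ by a meridian of $U$. In particular, $c$ is null-homotopic in the complement of $U$. Attaching a $2$-handle along $c$ gives a cobordism $V$ from $M_U$ to $M_{\overline J}$, over which $h$ extends, and $\sign V=1$.

Now take $\om=-1$, so that $A=\diag(s,-s)$. The core of the handle and the null-homotopy form an immersed sphere, which generates $H_2(V;\al)$ modulo classes from $M_U$. Its twisted self-intersection is
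\[ 1\pm2(A+A^{-1})=\diag(1\pm4\operatorname{Re}s,\ 1\mp4\operatorname{Re}s). \]
Since $\si(U)=0$, formula~\eqref{aps} gives
\[ \si_J(-1,s,u)=\begin{cases}\hphantom{-}0&\text{if }|\operatorname{Re}s|<1/4,\\-1&\text{if }|\operatorname{Re}s|>1/4.\end{cases} \]
Moreover $H_1(M_{\overline J};\al)$ surjects onto $H_1(V;\al)\cong H_1(M_U;\al)$. So $\eta(J)\ge\eta(U)=1$, and $\eta(J)=1$ by~\eqref{eta}. Lemma~\ref{lem:defect} shows that the signature of $J^n$ is $-n$ at $s=1$, and is $0$ for $s$ near $i$. An almost classical knot has the same signature at both values of $s$, by Lemma~\ref{lem:basic}(2). For a cobordism of genus $g$, Corollary~\ref{cor:genus} therefore gives $n\le4g$.
\end{proof}

Two questions remain. By Lemma~\ref{lem:defect}, the limit in~\eqref{limit} exists at every admissible triple. It is a homogeneous quasimorphism on $\vConG$ which extends the Levine--Tristram signature and bounds the slice genus. For which triples is it a homomorphism? Secondly, our construction depends on the acyclicity of $W\times S^1$, and it does not apply to the invariants of knot Floer homology. It would be interesting to find an explicit extension of the Ozsv\'ath--Szab\'o invariant $\tau$ which bounds the slice genus of every virtual knot.

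\begin{thebibliography}{KLW01}

\bibitem[APS75]{APS75} M. F. Atiyah, V. K. Patodi, and I. M. Singer, \emph{Spectral asymmetry and Riemannian geometry. II}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975).

\bibitem[BCG20]{BCG20} H. U. Boden, M. Chrisman, and R. Gaudreau, \emph{Signature and concordance of virtual knots}, Indiana Univ. Math. J. \textbf{69} (2020).

\bibitem[BCK22]{BCK22} H. U. Boden, M. Chrisman, and H. Karimi, \emph{The Gordon--Litherland pairing for links in thickened surfaces}, Internat. J. Math. \textbf{33} (2022).

\bibitem[BK23]{BK23} H. U. Boden and H. Karimi, \emph{Mock Seifert matrices and unoriented algebraic concordance}, arXiv:2301.05946.

\bibitem[BN17]{BN17} H. U. Boden and M. Nagel, \emph{Concordance group of virtual knots}, Proc. Amer. Math. Soc. \textbf{145} (2017); arXiv:1606.06404.

\bibitem[CLM94]{CLM94} S. E. Cappell, R. Lee, and E. Y. Miller, \emph{On the Maslov index}, Comm. Pure Appl. Math. \textbf{47} (1994).

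\bibitem[CKS02]{CKS02} J. S. Carter, S. Kamada, and M. Saito, \emph{Stable equivalence of knots on surfaces and virtual knot cobordisms}, J. Knot Theory Ramifications \textbf{11} (2002).

\bibitem[CG86]{CG86} A. J. Casson and C. McA. Gordon, \emph{Cobordism of classical knots}, in \`A la recherche de la topologie perdue, Progr. Math. \textbf{62}, Birkh\"auser, 1986.

\bibitem[Ch22]{Ch22} M. Chrisman, \emph{Milnor's concordance invariants for knots on surfaces}, Algebr. Geom. Topol. \textbf{22} (2022); arXiv:2002.01505.

\bibitem[CM21]{CM21} M. Chrisman and S. Mukherjee, \emph{Algebraic concordance order of almost classical knots}, arXiv:2107.09653.

\bibitem[CT07]{CT07} D. Cimasoni and V. Turaev, \emph{A generalization of several classical invariants of links}, Osaka J. Math. \textbf{44} (2007).

\bibitem[COT04]{COT04} T. D. Cochran, K. E. Orr, and P. Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004).

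\bibitem[CNT20]{CNT20} A. Conway, M. Nagel, and E. Toffoli, \emph{Multivariable signatures, genus bounds, and $0.5$-solvable cobordisms}, Michigan Math. J. \textbf{69} (2020); arXiv:1703.07540.

\bibitem[DKK17]{DKK17} H. A. Dye, A. Kaestner, and L. H. Kauffman, \emph{Khovanov homology, Lee homology and a Rasmussen invariant for virtual knots}, J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem[FQ90]{FQ90} M. H. Freedman and F. Quinn, \emph{Topology of $4$-manifolds}, Princeton University Press, 1990.

\bibitem[GG05]{GG05} J.-M. Gambaudo and \'E. Ghys, \emph{Braids and signatures}, Bull. Soc. Math. France \textbf{133} (2005).

\bibitem[ILL10]{ILL10} Y. H. Im, K. Lee, and S. Y. Lee, \emph{Signature, nullity and determinant of checkerboard colorable virtual links}, J. Knot Theory Ramifications \textbf{19} (2010).

\bibitem[KLW01]{KLW01} P. Kirk, C. Livingston, and Z. Wang, \emph{The Gassner representation for string links}, Commun. Contemp. Math. \textbf{3} (2001).

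\bibitem[Le94]{Le94} J. P. Levine, \emph{Link invariants via the eta invariant}, Comment. Math. Helv. \textbf{69} (1994).

\bibitem[Po17]{Po17} M. Powell, \emph{The four-genus of a link, Levine--Tristram signatures and satellites}, J. Knot Theory Ramifications \textbf{26} (2017).

\bibitem[Tu08]{Tu08} V. Turaev, \emph{Cobordism of knots on surfaces}, J. Topol. \textbf{1} (2008); arXiv:math/0703055.

\bibitem[Wa69]{Wa69} C. T. C. Wall, \emph{Non-additivity of the signature}, Invent. Math. \textbf{7} (1969).

\end{thebibliography}

\end{document}
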